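\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lieg}{\mathfrak{g}}
\newcommand{\Lieh}{\mathfrak{h}}
\newcommand{\Liea}{\mathfrak{a}}
\newcommand{\Liet}{\mathfrak{t}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\title[Rectangular representations]{A short proof of the classification of
rectangular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hui and Lee classified the faithful representations of complex semisimple Lie
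algebras whose weights have multiplicity one and form a rectangular grid.
We give a short proof of their theorem, including its uniqueness assertions.
The roots are read off from the edges of the grid, and one identity for
commuting root vectors then decides which grids occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rectangular representations}

\subsubsection{}
Fix a complex semisimple Lie algebra $\Lieg$ of rank $n$, a Cartan subalgebra
$\Liet$, and a finite dimensional representation $\psi:\Lieg\to\End(V)$.
The weights of $\psi$ form a multiset $\Xi$ in the weight lattice
$\Lambda_\Lieg$, called the formal character. As a configuration of vectors,
$\Xi$ need not determine $\Lieg$. Larsen and Pink described this ambiguity for
irreducible representations \cite{LP90}, and Hui found restrictions on it in
general \cite{Hui13}. In their work on algebraic monodromy groups, Hui and Lee
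\cite{HL26} singled out the following configurations.

Put $Z_d:=\{-d,-d+2,\ldots,d\}$ for an integer $d\geq0$. The representation
$\psi$ is \emph{rectangular} if
\begin{enumerate}[(a)]
\item its weight spaces are one-dimensional, and
\item some linear isomorphism $\Lambda_\Lieg\otimes\R\to\R^n$ carries $\Xi$
onto a product $Z_{d_1}\times\cdots\times Z_{d_n}$.
\end{enumerate}
The numbers $d_i+1$ are the \emph{lengths} of $\psi$. They count the weights on
the edges of the convex hull of $\Xi$. If they are all equal, $\psi$ is
\emph{hypercubic}. External tensor products of rectangular representations are
rectangular. A rectangular representation is \emph{indecomposable} if it is not
such a product for any splitting of $\Lieg$ into two non-zero ideals.

\medskip
\noindent\textbf{Q}. Which faithful representations are rectangular?

\subsubsection{}
We write $A_m,B_m,C_m,D_m$ for $\mathfrak{sl}(m+1)$, $\mathfrak{so}(2m+1)$,
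$\mathfrak{sp}(2m)$, $\mathfrak{so}(2m)$, so that $A_1=B_1=C_1$, $B_2=C_2$,
$D_2=A_1\times A_1$ and $D_3=A_3$. The trivial, standard and spin
representations are denoted by $\one$, $\Std$ and $\Spin$. For $D_m$, the last
is the sum $\Spin^+\oplus\Spin^-$ of the half-spin representations.
The purpose of this article is to give a short proof of the answer to Q.

\begin{thm}[Hui--Lee {\cite[Theorem 1.1]{HL26}}]\label{main}
Suppose that $(\Lieg,\psi)$ is faithful and rectangular. Write
$\Lieg=\Lieg_1\times\cdots\times\Lieg_k$, where $\Lieg_1$ (possibly zero)
collects the simple ideals of type $A_1$ and $\Lieg_2,\ldots,\Lieg_k$ are the
other simple ideals.
\begin{enumerate}[(i)]
\item There is an external tensor decomposition
\begin{equation}\label{dec1}
(\Lieg,\psi)=\bigotimes_{i=1}^k(\Lieg_i,\psi_i)
\end{equation}
in which $\psi_1$ is faithful and rectangular, and $\psi_2,\ldots,\psi_k$ are
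faithful, indecomposable and hypercubic.
\item For some splitting $\Lieg_1=\prod_{j=1}^s\Lieg_{1,j}$, there is an external
tensor decomposition
\begin{equation}\label{dec2}
(\Lieg_1,\psi_1)=\bigotimes_{j=1}^s(\Lieg_{1,j},\psi_{1,j})
\end{equation}
into indecomposable hypercubic representations from the following list:
\begin{enumerate}[(a)]
\item $(A_1,\Sym^r(\Std))$ with $r\geq1$;
\item $(A_1,\Sym^r(\Std)\oplus\Sym^{r-1}(\Std))$ with $r\geq1$;
\item $(A_1\times A_1,(\Std\otimes\one)\oplus(\one\otimes\Std))=(D_2,\Spin)$.
\end{enumerate}
\item For $i\geq2$, the pair $(\Lieg_i,\psi_i)$ belongs to the following list:
\begin{enumerate}[(a)]
\item $(B_2,\Std\oplus\Spin)$;
\item $(B_m,\Spin)$ with $m\geq2$;
\item $(A_3,\Std\oplus\Std^\vee)=(D_3,\Spin)$;
\item $(D_4,\Spin)$, $(D_4,\Std\oplus\Spin^+)$, $(D_4,\Std\oplus\Spin^-)$;
\item $(D_m,\Spin)$ with $m\geq5$.
\end{enumerate}
\item The factors in \eqref{dec1} are uniquely determined.
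\item The ideals and the representations in \eqref{dec2} are uniquely determined
up to their order.
\end{enumerate}
\end{thm}

\begin{remark}
Conversely, all the listed representations are faithful and hypercubic, as one
sees from their weights in \S\ref{s:list}.
\end{remark}

The Galois theoretic results of \cite{HL26}, which we do not reprove, use the
classification only through the following consequence.

\begin{cor}[{\cite[Corollary 1.4]{HL26}}]\label{cor}
Suppose that $(\Lieg,\psi)$ is faithful and rectangular, and that neither $2$
nor $3$ is repeated among its lengths $\ell_1,\ldots,\ell_n$. Then $\Lieg=A_1^n$.
If moreover all $\ell_i$ are even, then $\psi$ is the irreducible representation
$\bigotimes_i(A_1,\Sym^{\ell_i-1}(\Std))$.
\end{cor}

\subsection{Earlier work and the method}

\subsubsection{}
The proof in \cite{HL26} treats the possible simple factors of $\Lieg$ type by
type. It excludes most of them by passing to subalgebras of equal rank and
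applying Wright's result on minimal permutation degrees \cite{Wri75}. It
separates the remaining factors by studying planes and $3$-spaces in the root
system of $B_n$. It ends with a case analysis based on Howe's list of irreducible
weight multiplicity-free representations \cite{How92}. The later articles
\cite{HY26} and \cite{Lee26} apply the theorem, and we know of no second proof.

Our proof uses none of these tools, nor the list of simple Lie algebras.
It has two steps.
\begin{itemize}
\item In the coordinates of the grid, the root system is a union of standard
systems $B_m$, $C_m$, $D_m$ on disjoint sets of coordinates. This gives the whole
tensor decomposition at once.
\item Commuting root vectors impose an identity on root strings in $\Xi$. Three
substitutions in it show that a factor of rank at least $2$ has length $2$,
except for $C_2$ with length $3$.
\end{itemize}
The representations are then recognized from their weights.

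\subsubsection{}
Several ingredients have appeared before. That the Weyl group acts by signed
permutations, and that a product of weight sets gives a tensor product, are
observations of \cite[\S\S2.2, 2.4]{HL26}. Integrality of coroots on a lattice
is used to constrain root systems with a given formal character by Hui and Yu
\cite[\S2.1]{HY26}, following earlier work of Yu. The argument for
Proposition~\ref{blocks} is the familiar description of classical root subsystems
by signed graphs \cite{Zas81}. The closest precedent for our first step is Lee's
proof of \cite[Proposition 3.1]{Lee26}. It combines that argument with the fact
that roots are differences of weights, in order to treat the weights of a
half-spin representation; there only roots $\pm e_i\pm e_j$ occur. Finally,
Lemma~\ref{diamond} is a version of the diamond relations for weight bases
studied by Donnelly \cite{Don03}, here for commuting root vectors that need not
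belong to simple roots. Our contribution is to apply these ideas to an arbitrary
grid, and in particular to replace the case analysis by
Proposition~\ref{lengths}. All of these ingredients are proved below.

\subsection{Organization of the article}
After fixing notation in \S\ref{s:notation}, we carry out the first step in
\S\ref{s:roots} and the second in \S\ref{s:strings}. We obtain the lists of
Theorem~\ref{main} in \S\ref{s:list}. Indecomposability and uniqueness are proved
in \S\ref{s:unique}.

\section{Classification of rectangular representations}

\subsection{Notation and standard facts}\label{s:notation}
Let $\Phi$ be the root system of $\Lieg$ and $V_\mu$ the weight space of $\mu$.
We use the following textbook facts \cite{Hum78}, together with the weights of
the standard and spin representations, the low rank isomorphisms, and triality
\cite[Lectures 16, 18--20]{FH91}.
\begin{enumerate}[(A)]
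\item The system $\Phi$ is reduced and spans $\Lambda_\Lieg\otimes\R$. For
$\alpha\in\Phi$, the reflection $s_\alpha(x)=x-\langle x,\alpha^\vee\rangle\alpha$
preserves $\Phi$ and $\Xi$, and $\langle\mu,\alpha^\vee\rangle\in\Z$ for
$\mu\in\Xi$.
\item The root system determines $\Lieg$, and its irreducible components
correspond to the simple ideals. A representation of $\Lieg$ is determined by its
formal character.
\item Let $X,H,Y$ be the standard basis of $\mathfrak{sl}(2)$. Every finite
dimensional module is a sum of modules $\Sym^r(\Std)$, on which $H$ has spectrum
$Z_r$. On the irreducible module of dimension $p+q$, the operator $YX$ acts on the
$p$th weight space from the bottom as the scalar $pq$.
\end{enumerate}

Let $e_1,\ldots,e_m$ be the standard basis of the Euclidean space $\R^m$. The
\emph{standard} root systems in $\R^m$ are
\[
\Phi_{D_m}:=\{\pm e_i\pm e_j: i<j\},\qquad
\Phi_{B_m}:=\Phi_{D_m}\cup\{\pm e_i\},\qquad
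\Phi_{C_m}:=\Phi_{D_m}\cup\{\pm2e_i\},
\]
where $m\geq2$ for $D_m$ and $m\geq1$ otherwise. They are irreducible, except for
$\Phi_{D_2}$.

From now on $\psi$ is faithful and rectangular. Halving the coordinates in the
definition, we identify $\Lambda_\Lieg\otimes\R$ with $\R^n$ in such a way that
\begin{equation}\label{grid}
\Xi=\prod_{i=1}^n\Big\{-\frac{d_i}2,\,-\frac{d_i}2+1,\,\ldots,\,\frac{d_i}2\Big\}.
\end{equation}
Root vectors act non-trivially, so every root is a difference of two weights.
Hence $\Phi\subset\Z^n$, and all $d_i\geq1$ because $\Phi$ spans $\R^n$.

\subsection{The roots and the tensor decomposition}\label{s:roots}

\begin{lemma}\label{roots}
For $\alpha\in\Phi$, the map $s_\alpha$ is the Euclidean reflection in
$\alpha^\perp$. Moreover, $\alpha$ is one of
\[
\pm e_i,\qquad \pm2e_i\ \text{ with $d_i$ even},\qquad
\pm e_i\pm e_j\ \text{ with $i\neq j$ and $d_i=d_j$}.
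\]
\end{lemma}

\begin{proof}
The convex hull of $\Xi$ is a box. An edge parallel to $e_i$ carries $d_i+1$
weights, and consecutive ones differ by $\pm e_i$. The linear bijection $s_\alpha$
preserves $\Xi$, so it maps edges to edges, and consecutive weights on an edge to
consecutive weights. Thus each $s_\alpha(e_i)$ equals $\pm e_j$ for some $j$ with
$d_j=d_i$. In particular, $s_\alpha$ is orthogonal, which is the first assertion.

Choose $i$ with $s_\alpha(e_i)\neq e_i$. As $e_i$ is a difference of two weights,
$c:=\langle e_i,\alpha^\vee\rangle$ is a non-zero integer. The vector
$c\alpha=e_i-s_\alpha(e_i)$ is either $2e_i$, or $e_i\pm e_j$ with $j\neq i$ and
$d_j=d_i$. Since $\alpha\in\Z^n$, it has one of the stated shapes. If
$\alpha=\pm2e_i$, then $\langle\mu,\alpha^\vee\rangle=\pm\mu_i$ is an integer for
all $\mu\in\Xi$, so $d_i$ is even.
\end{proof}

Write $i\sim j$ if $i=j$ or one of $e_i\pm e_j$ is a root. This is an equivalence
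relation: for distinct $i,j,l$, the reflection in a root $e_j\pm e_l$ takes a root
$e_i\pm e_j$ to a root $e_i\pm e_l$. We call the equivalence classes
\emph{blocks}. For a block $I$, let $\R^I$ be the span of $\{e_i:i\in I\}$ and put
$\Phi_I:=\Phi\cap\R^I$. By Lemma~\ref{roots}, $d_i$ is constant on each block and
$\Phi$ is the disjoint union of the mutually orthogonal sets $\Phi_I$. Hence
$\Phi_I$ spans $\R^I$, and $\Lieg=\prod_I\Lieh_I$, where the ideal $\Lieh_I$ has
root system $\Phi_I$.

\begin{prop}\label{blocks}
The following assertions hold.
\begin{enumerate}[(i)]
\item For a block $I$ of size $m$, the system $\Phi_I\subset\R^I$ is $\Phi_{B_m}$,
$\Phi_{C_m}$ or $\Phi_{D_m}$.
\item We have $(\Lieg,\psi)=\bigotimes_I(\Lieh_I,\phi_I)$, where $\phi_I$ is a
faithful hypercubic representation whose formal character is the projection
$\Xi_I$ of the set $\Xi$ to $\R^I$.
\end{enumerate}
\end{prop}

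\begin{proof}
(i). The case $m=1$ is clear, so let $I=\{1,\ldots,m\}$ with $m\geq2$. Changing
the signs of coordinates affects neither \eqref{grid} nor the assertion, so we may
assume that $e_1-e_j\in\Phi_I$ for $2\leq j\leq m$. The reflections in these roots
generate the symmetric group $S_m$. Thus $\Phi_I$ is stable under $S_m$ and
contains all $e_i-e_j$ with $i\neq j$.

These roots span only a hyperplane of $\R^I$, so $\Phi_I$ contains another one.
Up to sign and $S_m$, it is $e_1+e_2$, $e_2$ or $2e_2$. The reflection in $e_2$ or
$2e_2$ takes $e_1-e_2$ to $e_1+e_2$. In every case, therefore,
$e_1+e_2\in\Phi_I$ and $\Phi_{D_m}\subset\Phi_I$. Since $\Phi_I$ is reduced and
stable under $S_m$, the remaining roots, if there are any, are exactly the
$\pm e_i$ or exactly the $\pm2e_i$.

(ii). Fix a weight $\nu$, and take the sum of the $V_\mu$ over the weights $\mu$
that agree with $\nu$ outside $I$. This subspace is stable under $\Lieh_I$ and
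affords a representation $\phi_I$ with formal character $\Xi_I$, which is
hypercubic. As $\Xi=\prod_I\Xi_I$, fact (B) gives $\psi\simeq\bigotimes_I\phi_I$.
Each $\phi_I$ is faithful because $\psi$ is.
\end{proof}

\subsection{Root strings and lengths}\label{s:strings}
For a root $\alpha$ and a weight $\mu$, define
\[
N_\alpha(\mu):=\#\{t\in\Z_{\leq0}:\mu+t\alpha\in\Xi\}\cdot
\#\{t\in\Z_{>0}:\mu+t\alpha\in\Xi\},
\]
and put $N_\alpha(\mu):=0$ if $\mu$ is not a weight. The next lemma holds for any
representation with one-dimensional weight spaces.

\begin{lemma}\label{diamond}
If $\alpha,\beta\in\Phi$ and $\alpha+\beta\notin\Phi\cup\{0\}$, then every weight
$\mu$ satisfies
\begin{equation}\label{identity}
N_\alpha(\mu)\,N_\beta(\mu+\alpha)=N_\beta(\mu)\,N_\alpha(\mu+\beta).
\end{equation}
\end{lemma}

\begin{proof}
For a root $\gamma$, choose an $\mathfrak{sl}(2)$-triple
$X_\gamma,H_\gamma,Y_\gamma$ with $X_\gamma\in\Lieg_\gamma$ and
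$Y_\gamma\in\Lieg_{-\gamma}$. For a weight $\nu$, the eigenvalues of $H_\gamma$ on
the $\mathfrak{sl}(2)$-module $\bigoplus_{t\in\Z}V_{\nu+t\gamma}$ are simple and
all of the same parity. So this module is irreducible, and $Y_\gamma X_\gamma$
acts on $V_\nu$ as $N_\gamma(\nu)$ by (C). This remains true, vacuously, when
$V_\nu=0$.

The hypothesis gives $[X_\alpha,X_\beta]=[Y_\alpha,Y_\beta]=0$, whence
\[
Y_\alpha(Y_\beta X_\beta)X_\alpha=Y_\beta(Y_\alpha X_\alpha)X_\beta .
\]
These two operators act on $V_\mu$ as the two sides of \eqref{identity}.
\end{proof}

\begin{prop}\label{lengths}
Let $I$ be a block of size $m\geq2$, and let $d$ be the common value of the $d_i$
for $i\in I$. If $d\geq2$, then $m=d=2$ and $\Phi_I=\Phi_{C_2}$.
\end{prop}

\begin{proof}
Let $I=\{1,\ldots,m\}$; we apply Lemma~\ref{diamond} to $\phi_I$. Write
$[a_1,a_2,\ldots]$ for the point of $\R^I$ with coordinates $a_i-d/2$, where
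omitted entries $a_i$ are $0$. It is a weight exactly when all $a_i$ lie in
$\{0,1,\ldots,d\}$. Take the root $\alpha=e_1+e_2$. Counting points on lines in
this grid gives the table below, in which the second row assumes that $d$ is even
and the third that $m\geq3$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cc|cc}
\beta&\mu&N_\alpha(\mu)&N_\beta(\mu+\alpha)&N_\beta(\mu)&N_\alpha(\mu+\beta)\\
\hline
e_1-e_2&[0,0]&1\cdot d&2\cdot1&1\cdot0&0\\
2e_1&[0,1]&1\cdot(d-1)&1\cdot(\frac d2-1)&1\cdot\frac d2&2\cdot(d-2)\\
e_1+e_3&[0,1,0]&1\cdot(d-1)&1\cdot(d-1)&1\cdot d&2\cdot(d-1)
\end{array}
\]

The first row violates \eqref{identity}, so $\alpha+\beta=2e_1$ must be a root.
Hence $\Phi_I=\Phi_{C_m}$, and $d$ is even by Lemma~\ref{roots}.

In the second row, $\beta$ is now a root and $\alpha+\beta=3e_1+e_2$ is not.
So \eqref{identity} gives $(d-1)(d-2)/2=d(d-2)$, that is, $(d+1)(d-2)=0$.
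Hence $d=2$.

If $m\geq3$, then in the third row $\beta$ is a root and
$\alpha+\beta=2e_1+e_2+e_3$ is not. With $d=2$, the identity \eqref{identity}
reads $1=4$. Hence $m=2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i),(ii),(iii)}\label{s:list}
Let $I$ be a block of size $m$, with common value $d$ of the $d_i$. By
Lemma~\ref{roots} and Propositions~\ref{blocks} and~\ref{lengths}, one of four
cases occurs. In each we identify $\phi_I$ from its weights, using (B).
\begin{enumerate}[(1)]
\item $\Phi_I=\Phi_{B_1}$. The coroot has spectrum $Z_d$, so
$\phi_I=\Sym^d(\Std)$.
\item $\Phi_I=\Phi_{C_1}$ and $d=2r$. The coroot has spectrum
$\{-r,-r+1,\ldots,r\}=Z_r\sqcup Z_{r-1}$, so
$\phi_I=\Sym^r(\Std)\oplus\Sym^{r-1}(\Std)$.
\item $\Phi_I=\Phi_{B_m}$ or $\Phi_{D_m}$, with $m\geq2$ and $d=1$. The weights
are $(\pm\frac12,\ldots,\pm\frac12)$, so $\phi_I=\Spin$.
\item $\Phi_I=\Phi_{C_2}$ and $d=2$. The weights form the set
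$\{\pm e_1,\pm e_2\}\sqcup\{0,\pm e_1\pm e_2\}$. The two parts are the weights of
the fundamental representations of $C_2$, of dimensions $4$ and $5$. Under
$C_2=B_2$, we get $\phi_I=\Spin\oplus\Std$.
\end{enumerate}

These names refer to one isomorphism of $\Lieh_I$ with a classical Lie algebra.
Another choice twists $\phi_I$ by a diagram automorphism. The algebras $A_1$ and
$B_m$ have no non-trivial one, and for $D_m$ with $m\neq4$ the non-trivial one
exchanges $\Spin^+$ and $\Spin^-$. So only $D_4$ is affected. There the diagram
automorphisms permute $\Std,\Spin^+,\Spin^-$ in all possible ways, and the twists
of $\Spin$ are the three representations in Theorem~\ref{main}(iii)(d).

The blocks of types $B_1$, $C_1$ and $D_2$ give the list in
Theorem~\ref{main}(ii). The product of their ideals $\Lieh_I$ is $\Lieg_1$, and we
let $\psi_1$ be the tensor product of their representations $\phi_I$. The other
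$\Lieh_I$ are the simple ideals $\Lieg_2,\ldots,\Lieg_k$, and they give the list
in Theorem~\ref{main}(iii). Thus Proposition~\ref{blocks}(ii) yields \eqref{dec1}
and \eqref{dec2}. The factors $\phi_I$ are indecomposable by Lemma~\ref{refine}
below.\qed

\subsection{Proofs of Theorem \ref{main}(iv),(v) and Corollary \ref{cor}}
\label{s:unique}

\begin{lemma}\label{refine}
Let $(\Lieg,\psi)=\bigotimes_u(\Liea_u,\tau_u)$ be any external tensor
decomposition, where $\Lieg=\prod_u\Liea_u$. Then each $\Liea_u$ is a product of
some of the ideals $\Lieh_I$, and $\tau_u$ is the tensor product of the
corresponding $\phi_I$. In particular, each $\phi_I$ is indecomposable.
\end{lemma}

\begin{proof}
The set $\Xi$ is the product of the formal characters of the $\tau_u$. So the
weights of $\tau_u$ have multiplicity one, and they are the restrictions of the
elements of $\Xi$ to $\Liet\cap\Liea_u$.

Each $\Lieh_I$ is simple or of type $D_2$. In the latter case, the pairs of values
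of the weights on the coroots of $e_1+e_2$ and $e_1-e_2$, where $I=\{1,2\}$, form
the set $\{(\pm1,0),(0,\pm1)\}$. This is not a product of two sets, so the two
simple ideals of $\Lieh_I$ lie in the same $\Liea_u$. Hence every $\Liea_u$ is a
product of ideals $\Lieh_I$. The formal character of $\tau_u$ is then the product
of the corresponding $\Xi_I$, and (B) identifies $\tau_u$. A decomposition of
$\phi_I$ would give a decomposition of $\psi$ that splits $\Lieh_I$, which we have
just excluded.
\end{proof}

By the lemma, the ideal $\Lieg_i$ determines $\psi_i$ in \eqref{dec1}. This is
Theorem~\ref{main}(iv). Any decomposition of $\psi_1$ into indecomposable factors
gives, together with $\psi_2,\ldots,\psi_k$, a decomposition of $\psi$. By the
lemma, each of these factors is a tensor product of some $(\Lieh_I,\phi_I)$, and
being indecomposable it is a single one. So the factors are exactly the
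$(\Lieh_I,\phi_I)$ with $\Lieh_I\subset\Lieg_1$. This is Theorem~\ref{main}(v).

Finally, by Proposition~\ref{lengths}, a block of size at least $2$ repeats the
length $2$ or the length $3$. Under the hypothesis of Corollary~\ref{cor}, only
cases (1) and (2) of \S\ref{s:list} can therefore occur. The length in case (2) is
odd, and the corollary follows.\qed

\end{document}
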